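# A short proof of approximate controllability for quantum control at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Balmaseda's thesis *Quantum Control at the Boundary* states that quasi-δ boundary control systems on quantum circuits, and the associated induction systems, are approximately controllable. The known proof combines a controllability theorem for bilinear systems with a stability theory for time-dependent forms. We give a short direct proof that uses neither. It works under a weaker spectral hypothesis than that of the thesis and gives approximation in the $L^2$ norm.

## 1. Known results and what is new

The result in question is [1, Theorem 7.2.3], together with its version for induction systems [1, Theorem 7.2.1 and Proposition 7.2.2]. The thesis gives approximation in a negative norm $\|\cdot\|_-\le\|\cdot\|$. The journal version by Balmaseda, Lonigro and Pérez-Pardo [2] gives it in $L^2$. The proof in [1] has three parts.

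1. An auxiliary bilinear system is controlled by the theorem of Chambrion, Mason, Sigalotti and Boscain [6]. That theorem rests on geometric control of Galerkin approximations.
2. A stability theorem is proved for Hamiltonians with constant form domain ([1, §4.3]; see also [3]).
3. Its hypotheses are checked uniformly along a sequence of sawtooth controls, so that the true system shadows the auxiliary one.

Boscain, Caponigro, Chambrion and Sigalotti [4] weakened the spectral hypothesis in part 1. The simplest approach to part 1 that I know is Keyl's [7], which uses recurrence, Trotter's formula, a maximal torus and Lie brackets. It needs a fixed operator domain, so it leaves parts 2 and 3 in place.

**What is new.** Functions supported in the interior do not see the boundary conditions. One estimate on such functions, inequality (3) below, shows that the true system can approximately perform its gauge transformations. That estimate uses only the equation and unitarity, and it replaces parts 2 and 3. One time average then replaces part 1.

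The proof needs no auxiliary system, energy estimate, Galerkin approximation or Lie bracket, and it quotes no controllability or stability theorem. Beyond textbook facts, it uses only the classical existence theorem that defines the dynamics.

The other ideas are known. The sawtooth comes from [1]. Recurrence and the space $\mathfrak g$ of Step 3 appear in [7]. Selecting one transition by averaging appears in [4, 5].

The whole proof is in Section 3. Sections 4 and 5 are supplements. Section 4 gives a version with continuous controls, which appears to be new. Section 5 treats the stability estimate, the other main result of the thesis.

## 2. Setting and statement

### The operators

Let $\Omega$ be a compact Riemannian manifold with Lipschitz, piecewise smooth boundary. Its components are the wires of the circuit. Put $\mathcal H=L^2(\Omega)$, with inner product antilinear in the first slot.

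The boundary consists of an exterior part and finitely many faces $F$ with disjoint closures. Each face is attached to a vertex $v(F)$ and is identified with a reference face by a unitary $T_F:L^2(F)\to L^2(\Gamma_0)$. Fix $\chi_F\in\mathbb R$ and $\delta_v\in(-\pi,\pi)$. For $a\in\mathbb R$, the quasi-δ Laplacian $L(a)$ is the operator of the form
$$q(f,g)=\langle df,dg\rangle+\sum_F\tan(\delta_{v(F)}/2)\,\langle f,g\rangle_{L^2(F)}$$
on the domain
$$V_a=\{f\in H^1(\Omega):\ f=0\text{ on the exterior part, and }e^{-ia\chi_F}T_F(f|_F)\text{ depends only on }v(F)\}.$$

Let $\Theta$ be a smooth real function on $\Omega$. The magnetic Laplacian $H(a)$, with potential $a\,d\Theta$, is the operator of the form
$$h_a(f,g)=q(e^{ia\Theta}f,e^{ia\Theta}g)\qquad\text{on }V:=V_0 .$$
For the boundary system one takes $\Theta=\chi_F$ on each face $F$. Then $V_a=e^{ia\Theta}V$ and $L(a)=e^{ia\Theta}H(a)e^{-ia\Theta}$.

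The trace inequality $\|f\|^2_{L^2(\partial\Omega)}\le\epsilon\|df\|^2+C_\epsilon\|f\|^2$ shows that these forms are closed and have a common lower bound. By Rellich's theorem, each $H(a)$ has an orthonormal eigenbasis. On the dense space $\mathcal D$ of smooth functions compactly supported in the interior, integration by parts gives
$$H(a)f=e^{-ia\Theta}\Delta e^{ia\Theta}f,\qquad \Delta=d^*d. \tag{1}$$
Both $H(a)$ and $e^{is\Theta}$ map $\mathcal D$ into itself.

### The dynamics

We use the same existence theorem as [1].

**Kisyński's theorem** [8, Theorem 8.1]. *Let $k_t$, for $t$ in a compact interval, be closed Hermitian forms with a common dense domain $V$ and a common lower bound. Suppose that $t\mapsto k_t(f,g)$ is $C^1$ for all $f,g\in V$. Then there is a unique unitary propagator $U(t,s)$ such that, for $\psi_0\in V$, the curve $\psi(t)=U(t,s)\psi_0$ is continuous in $V$, is $C^1$ in $V^*$, and satisfies $i\frac d{dt}\langle f,\psi\rangle=k_t(f,\psi)$ for all $f\in V$.*

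As in [1], a *control* is a piecewise linear function $u:[0,T]\to\mathbb R$ with finitely many pieces, and it may jump. The *induction system* is
$$i\psi'=\big(H(u)+u'\Theta\big)\psi. \tag{2}$$
On each piece its form is a polynomial in $t$, so Kisyński's theorem applies. The propagator of $u$ is the product of the propagators of its pieces.

The *boundary system* is $i\Psi'=L(u)\Psi$. As in the proof of [1, Theorem 7.2.3], its solution is $\Psi(t)=e^{iu(t)\Theta}\psi(t)$, where $\psi$ solves (2).

### The hypothesis and the theorem

Fix $a$ and write $H=H(a)$. Let $(\varphi_n)_{n\ge1}$ be an orthonormal basis with $H\varphi_n=\lambda_n\varphi_n$. For a bounded operator $B$, write $B_{jk}=\langle\varphi_j,B\varphi_k\rangle$.

The standing assumption of the thesis ([1, Remark 3.2.3] and the proof of Theorem 7.2.1) is:

**(Q)** The gaps $\lambda_{n+1}-\lambda_n$ are linearly independent over $\mathbb Q$, and $\Theta_{n+1,n}\neq0$ for all $n$.

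Some assumption is needed, since for $\Theta=0$ the control does nothing. We use a weaker one, the non-resonant chain condition of [4]. Join $j$ and $k$ by an edge if $\lambda_j\ne\lambda_k$, $\Theta_{jk}\neq0$, and no other pair $(l,m)$ with $\Theta_{lm}\ne0$ satisfies $\lambda_l-\lambda_m=\lambda_j-\lambda_k$.

**(N)** This graph on $\mathbb N$ is connected.

Condition (Q) implies (N). Indeed, $\lambda_l-\lambda_m$ is plus or minus a sum of consecutive gaps, so under (Q) every $\{n,n+1\}$ is an edge.

The converse fails. On the ring of length $2\pi$ with $\delta=0$, $\Theta(x)=x$ and $a$ irrational, the eigenvalues are $(n+a)^2$, $n\in\mathbb Z$. Their nonzero differences are distinct and every $\Theta_{jk}$ is nonzero, so (N) holds. All gaps lie in $\mathbb Z+2a\mathbb Z$, so (Q) fails.

**Theorem 1.** *Assume (N) for some $a\in\mathbb R$. Let $r,\varepsilon>0$ and $u_0,u_1\in\mathbb R$, and let $x,y\in\mathcal H$ have equal norms. For each of the two systems there is a control $u:[0,T]\to\mathbb R$ with*
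$$|u'|<r,\qquad u(0)=u_0,\qquad u(T)=u_1,$$
*whose solution starting at $x$ ends within $\varepsilon$ of $y$ in the $L^2$ norm.*

Since $\|\cdot\|_-\le\|\cdot\|$, this contains all three results of [1, §7.2].

## 3. Proof of Theorem 1

Let $\mathcal S$ be the strong closure, in the unitary group, of the set of propagators of (2) for controls with $|u'|<r$. Controls can be concatenated, and multiplication of unitaries is strongly continuous. Hence $\mathcal S$ is closed under products.

### Step 1. $e^{itH}\in\mathcal S$ for every real $t$.

The constant control $u=a$ gives $e^{-itH}$ for $t>0$. By a diagonal argument, choose integers $n_l$ with $t_l:=n_{l+1}-n_l\to\infty$ such that $e^{-in_l\lambda_k}$ converges for every $k$. Then $e^{-it_lH}\to I$ strongly. Therefore $e^{itH}=\lim_l e^{-i(t_l-t)H}\in\mathcal S$.

### Step 2. $e^{-is\Theta}\in\mathcal S$ for every real $s$.

Let $\rho=\pm r/2$ have the sign of $s\neq0$. Let $U$ be the propagator of the ramp $u(t)=a+\rho t$, $0\le t\le\tau$. We claim that
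$$\|Ue^{i\tau H}f-e^{-i\rho\tau\Theta}f\|\le\tau^2\|H^2f\|\qquad(f\in\mathcal D). \tag{3}$$

Put $g(t)=e^{-i\rho t\Theta}\big(f+i(\tau-t)Hf\big)\in\mathcal D$. By (1), $H(u(t))e^{-i\rho t\Theta}=e^{-i\rho t\Theta}H$ on $\mathcal D$. Hence
$$\xi(t):=g'+i\big(H(u)+\rho\Theta\big)g=-(\tau-t)\,e^{-i\rho t\Theta}H^2f .$$
For any solution $\psi$ of (2) with $\psi(0)\in V$, the weak equation gives $\frac d{dt}\langle g,\psi\rangle=\langle \xi,\psi\rangle$. Integrating and using unitarity,
$$|\langle g(\tau)-Ug(0),\psi(\tau)\rangle|\le\tfrac12\tau^2\|H^2f\|\,\|\psi(\tau)\| .$$
The vectors $\psi(\tau)$ are dense, so $\|g(\tau)-Ug(0)\|\le\frac12\tau^2\|H^2f\|$. Taylor's formula gives $\|e^{i\tau H}f-g(0)\|\le\frac12\tau^2\|H^2f\|$. Adding the two bounds proves (3).

Now take $\tau=s/(\rho N)$, $W=Ue^{i\tau H}$ and $E=e^{-is\Theta/N}$. By Step 1, $W\in\mathcal S$. The identity $W^N-E^N=\sum_{k=0}^{N-1}W^{N-1-k}(W-E)E^k$ and (3) give
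$$\|W^Nf-e^{-is\Theta}f\|\le\frac{s^2}{\rho^2N}\max_{|\sigma|\le|s|}\|H^2e^{-i\sigma\Theta}f\|\qquad(f\in\mathcal D).$$
The maximum is finite by (1). Since $\mathcal D$ is dense, $W^N\to e^{-is\Theta}$ strongly as $N\to\infty$.

### Step 3. $\mathcal S$ contains the rotations along each edge.

Let $\mathfrak g$ be the set of bounded self-adjoint $B$ such that $e^{isB}\in\mathcal S$ for all real $s$. It has three properties.

- It is a real vector space, by Lie's formula $e^{i(B+C)}=\lim_n(e^{iB/n}e^{iC/n})^n$ for bounded operators.
- It is closed under strong limits of bounded sequences, by the exponential series.
- It contains $e^{itH}\Theta e^{-itH}$ for every $t$, by Steps 1 and 2.

Let $\{j,k\}$ be an edge, let $\omega=\lambda_j-\lambda_k$, and let $w\in\mathbb C$. The operator
$$B^{(T)}=\frac1T\int_0^T\big(we^{-i\omega t}+\bar we^{i\omega t}\big)\,e^{itH}\Theta e^{-itH}\,dt$$
is a strong limit of bounded Riemann sums, so it lies in $\mathfrak g$. Its norm is at most $2|w|\,\|\Theta\|$.

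As $T\to\infty$, the entry $B^{(T)}_{lm}$ tends to $w\Theta_{lm}$ if $\lambda_l-\lambda_m=\omega$, to $\bar w\Theta_{lm}$ if $\lambda_l-\lambda_m=-\omega$, and to $0$ otherwise. By the definition of an edge, only the entries $(j,k)$ and $(k,j)$ survive. Moreover $|B^{(T)}_{lm}|\le2|w||\Theta_{lm}|$, which is square summable in $l$. By dominated convergence, $B^{(T)}\varphi_m$ converges for each $m$. Thus $B^{(T)}$ converges strongly, and its limit $B$ lies in $\mathfrak g$.

Put $z=iw\Theta_{jk}$, which is an arbitrary complex number. Then
$$R_{jk}(z):=e^{iB}=\exp\big(z|\varphi_j\rangle\langle\varphi_k|-\bar z|\varphi_k\rangle\langle\varphi_j|\big)\in\mathcal S .$$
For $z=\theta\zeta$ with $\theta$ real and $|\zeta|=1$, this operator acts on the coordinates $j,k$ by
$$\begin{pmatrix}\cos\theta&\zeta\sin\theta\\-\bar\zeta\sin\theta&\cos\theta\end{pmatrix}$$
and fixes the others. Since $R_{jk}(z)^{-1}=R_{jk}(-z)$, these rotations generate a group contained in $\mathcal S$.

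### Step 4. Conclusion.

Take a unit vector that is a finite combination of the $\varphi_n$. By (N), some finite tree in the graph contains its support and the vertex $1$. Choose a leaf $k\ne1$, with neighbour $j$. A suitable $R_{jk}(z)$ makes the $k$-th coordinate zero. Delete $k$ and repeat, until a unimodular multiple of $\varphi_1$ remains. Two rotations with $\theta=\pi/2$ along an edge at $1$ multiply $\varphi_1$ by any prescribed phase, so we reach $\varphi_1$ itself.

The group of rotations therefore maps any such vector to any other. These vectors are dense in the unit sphere. So for any $x',y'$ of equal norm, some control with $|u'|<r$ has a propagator $U$ with $\|Ux'-y'\|<\varepsilon$.

Finally, hold $u=u_0$ for one unit of time before this control, and $u=u_1$ for one unit after it. The total evolution is $YUX$, where

- $X=e^{-iH(u_0)}$ and $Y=e^{-iH(u_1)}$ for the induction system;
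- $X=e^{-iH(u_0)}e^{-iu_0\Theta}$ and $Y=e^{iu_1\Theta}e^{-iH(u_1)}$ for the boundary system.

Take $x'=Xx$ and $y'=Y^{-1}y$. ∎

## 4. Jumps and continuous controls

The controls above jump, as do those of [1]. At a jump of $u$, the curve $\psi$ is continuous, while $\Psi=e^{iu\Theta}\psi$ is multiplied by a gauge factor. Under (Q), jumps cannot be avoided in general.

**Example.** Let $\Omega=[0,1]$ with two distinct end vertices, $\Theta(x)=x$, $\delta_0=0$ and $\delta_1=2\beta$. Then $V_a=H^1$, so $L(a)=L$ is independent of $a$. Every continuous control gives $\Psi(t)=e^{-itL}\Psi(0)$, so continuous controls do not give controllability.

Nevertheless, (Q) holds for all but countably many $\beta$. The eigenvalues are $\lambda_n=\Lambda(\beta+n\pi)$, $n\ge0$. Here $\Lambda:(-\pi/2,\infty)\to\mathbb R$ is the analytic inverse of the increasing continuous branch of $\arctan(\sqrt\lambda\tan\sqrt\lambda)$, and $\Lambda\to-\infty$ at $-\pi/2$.

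Suppose a finite rational relation $\sum_{n\ge p}c_n\Lambda(\beta+n\pi)=0$ holds for uncountably many $\beta$. By analyticity it holds for all $\beta>-\pi/2-p\pi$. Letting $\beta$ decrease to this endpoint gives $c_p=0$, so by induction the relation is trivial. Also, $\int_0^1x\cos(\sqrt{\lambda_n}x)\cos(\sqrt{\lambda_{n+1}}x)\,dx$ is analytic in $\beta$ and nonzero at $\beta=0$. So each of the countably many conditions in (Q) fails for only countably many $\beta$.

The method does give continuous controls when the coupling assumption is placed on the boundary conditions themselves.

**Theorem 2.** *Suppose that the gaps of some $L(a)$, with eigenvalues listed with multiplicity, are linearly independent over $\mathbb Q$. Suppose also that no closed subspace other than $0$ and $\mathcal H$ is invariant under all $e^{itL(c)}$, $t,c\in\mathbb R$. Then the conclusion of Theorem 1 holds for the boundary system with a continuous control.*

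*Proof.* Let $\mathcal S(b,c)$ be the strong closure of the boundary propagators of continuous controls from $b$ to $c$ with $|u'|<r$. Step 1 gives $e^{itL(c)}\in\mathcal S(c,c)$ for all $t$.

Estimate (3) holds at every base point $c$. After conjugation by the gauge factors, it gives $W\in\mathcal S(c,c+\rho\tau)$ with $\|Wf-f\|\le\tau^2\|\Delta^2f\|$ for $f\in\mathcal D$. Stack $N$ such steps into a staircase from $b$ to $c$. The total error is $O(1/N)$, so $I\in\mathcal S(b,c)$. Hence all the sets $\mathcal S(b,c)$ coincide, and they contain the closed group $G$ generated by all $e^{itL(c)}$.

Let $G'=\{\zeta g:|\zeta|=1,\ g\in G\}$, a closed group. By Kronecker's theorem, $G'$ contains every unitary that is diagonal in the eigenbasis $(\varphi_n)$ of $L(a)$. Define $\mathfrak g$ as in Step 3, with $G'$ in place of $\mathcal S$. It contains the projection onto $g\varphi_n$ for every $g\in G$ and every $n$.

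Join $j\ne k$ if $B_{jk}\ne0$ for some $B\in\mathfrak g$. Let $M$ be the closed span of the $\varphi_n$ in one component of this graph. The projection onto $g\varphi_n$ has no entries between $M$ and $M^\perp$, so $g\varphi_n\in M\cup M^\perp$. If $\varphi_n\in M$, continuity in $t$ then forces $e^{itL(c)}\varphi_n\in M$. Thus $M$ is invariant, so $M=\mathcal H$ and the graph is connected.

Step 3, with $L(a)$ and $B$ in place of $H$ and $\Theta$, gives $R=R_{jk}(z)\in G'$ for each edge. Let $D\in G'$ change the sign of $\varphi_j$ and fix the other basis vectors. Then $R_{jk}(2z)=RDR^{-1}D^{-1}$. Scalars cancel in this product, so it lies in $G$. The tree argument of Step 4 finishes the proof. ∎

## 5. The stability estimate

The stability estimate [1, Theorem 4.3.4] is no longer needed for controllability. It too has a short proof, by the classical energy and Duhamel argument (compare [9]). Its constant must take jumps into account.

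Let $\|\cdot\|_\pm$ be the norms of $V$ and $V^*$, and let $\|\cdot\|_{+,-}$ be the norm of operators $V\to V^*$.

**Proposition 3.** *Let $H_1(t),H_2(t)$ have form domain $V$ and piecewise $C^2$ forms. Suppose that, for some constants $\mu$ and $c$, the operators $A_n=H_n+\mu$ satisfy*
$$c^{-2}\|f\|_+^2\le\langle f,A_n(t)f\rangle\le c^2\|f\|_+^2 .$$
*Let $M$ bound the total variation of each $H_n$ in $\|\cdot\|_{+,-}$, jumps included. Then, for $s\le t$,*
$$\|U_1(t,s)-U_2(t,s)\|_{+,-}\le c^4e^{c^2M}\int_s^t\|H_1(\tau)-H_2(\tau)\|_{+,-}\,d\tau .$$

*Proof.* Drop the index $n$. By uniform boundedness and Taylor's formula, $A$ is $C^1$ in norm on each piece. For a solution $\psi$ with values in $V$, put $\eta=A^{-1}\psi$ and $y=\langle\eta,\psi\rangle$. Then $\|\eta\|_+^2\le c^2y$ and $c^{-2}\|\psi\|_-^2\le y\le c^2\|\psi\|_-^2$.

The number $\langle\eta,\psi'\rangle=-i\|\psi\|^2+i\mu y$ is imaginary, so
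$$|y'|=|\langle\eta,A'\eta\rangle|\le c^2\|A'\|_{+,-}\,y .$$
At a jump of size $J$ we have $A(t\pm)\le(1+c^2J)A(t\mp)$, so $y$ changes by a factor of at most $e^{c^2J}$. Hence $U(t,s)$ has norm at most $c^2e^{c^2M/2}$ on $V^*$, for either order of $s$ and $t$. By duality, the same bound holds on $V$. Now take $f,g\in V$ and integrate over $[s,t]$ the identity
$$\tfrac d{d\tau}\langle U_1(\tau,t)f,U_2(\tau,s)g\rangle=i\big\langle U_1(\tau,t)f,(H_1(\tau)-H_2(\tau))U_2(\tau,s)g\big\rangle .\qquad∎$$

In [1], $M$ counts only the variation between jumps. Each jump has size at most $c^2$. So Proposition 3 gives the estimate of [1], with a constant that also depends on the number of pieces.

This dependence cannot be dropped. On $L^2(\mathbb R)$ let $K_\omega=-\partial_x^2+\omega^2x^2$. Consider piecewise constant Hamiltonians with values $K_1$, $K_2$ and $2K_1$. They share one constant $c$ and have no variation between jumps. Their groups are periodic, so inverses are also forward evolutions.

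Quarter periods are scaled Fourier transforms, so $S=e^{-i\pi K_2/8}e^{i\pi K_1/4}$ is the dilation $Sf(x)=\sqrt2f(2x)$. For $0<\epsilon<\pi/2$, the propagators
$$U_1=S^{-N}e^{i\epsilon K_1}e^{-i\epsilon K_1}S^N=I,\qquad U_2=S^{-N}e^{i\epsilon K_1}e^{-2i\epsilon K_1}S^N$$
come from Hamiltonians that differ only during a time $\epsilon$. Let $f$ be a fixed Gaussian. The Mehler kernel of $e^{-i\epsilon K_1}$ is bounded and $\|S^Nf\|_{L^1}\to0$, so $\langle f,U_2f\rangle\to0$ as $N\to\infty$. Therefore
$$\liminf_{N\to\infty}\|U_1-U_2\|_{+,-}\ge\|f\|^2/\|f\|_+^2,$$
while $\int\|H_1-H_2\|_{+,-}=\epsilon\|K_1\|_{+,-}$ is arbitrarily small.

## References

[1] A. Balmaseda, *Quantum Control at the Boundary*, PhD thesis, Universidad Carlos III de Madrid, 2021. arXiv:2201.05480.

[2] A. Balmaseda, D. Lonigro, J. M. Pérez-Pardo, Quantum controllability on graph-like manifolds through magnetic potentials and boundary conditions, *J. Phys. A* 56 (2023), 325201. arXiv:2108.00495.

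[3] A. Balmaseda, D. Lonigro, J. M. Pérez-Pardo, On a sharper bound on the stability of non-autonomous Schrödinger equations and applications to quantum control, *J. Funct. Anal.* 287 (2024), 110563. arXiv:2306.10203.

[4] U. Boscain, M. Caponigro, T. Chambrion, M. Sigalotti, A weak spectral condition for the controllability of the bilinear Schrödinger equation with application to the control of a rotating planar molecule, *Comm. Math. Phys.* 311 (2012), 423–455. arXiv:1101.4313.

[5] T. Chambrion, Periodic excitations of bilinear quantum systems, *Automatica* 48 (2012), 2040–2046. arXiv:1103.1130.

[6] T. Chambrion, P. Mason, M. Sigalotti, U. Boscain, Controllability of the discrete-spectrum Schrödinger equation driven by an external field, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 329–349.

[7] M. Keyl, Quantum control in infinite dimensions and Banach-Lie algebras: Pure point spectrum, arXiv:1812.09211.

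[8] J. Kisyński, Sur les opérateurs de Green des problèmes de Cauchy abstraits, *Studia Math.* 23 (1964), 285–328.

[9] T. Kato, Linear evolution equations of "hyperbolic" type, II, *J. Math. Soc. Japan* 25 (1973), 648–666.
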